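# Duality of tautological systems with positive-dimensional stabilizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Görlach and Sevenheck proved that the holonomic dual of a tautological system is again tautological when the orbit closure is Gorenstein with trivial canonical bundle, has finitely many orbits, and has the same dimension as the group. For systems of full support we remove all three hypotheses, at the cost of finitely many resonant subspaces of parameters. The one remaining condition, on the canonical bundle of the open orbit, is necessary. For a class of orbit closures containing all reductive monoids we give explicit exceptional hyperplanes. For normal reductive monoids we determine every system of full support and its dual, and show that our list of hyperplanes is sharp. We also prove the formula for the duality morphism conjectured by Görlach and Sevenheck.

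## 1. Introduction

Let a connected complex linear algebraic group $G$ act linearly on $V$. Let $Y=Gy=G/H$ be an orbit, $X=\overline Y$ and $\partial Y=X\setminus Y$. Put $m=\dim G$, $n=\dim Y$ and $k=m-n$. A *parameter* is a Lie algebra homomorphism $\beta\colon\mathfrak g\to\mathbb C$, for example $\delta=\operatorname{tr}\circ\operatorname{ad}$.

We identify characters and cocharacters with their differentials. A vector $s$ in a $G$-module has *degree* $\gamma$ if $gs=\gamma(g)^{-1}s$. For a cocharacter $\lambda$, it has *$\lambda$-degree* $d$ if $\lambda(t)s=t^{-d}s$. We write $\mathbb N=\{0,1,\dots\}$.

We use right modules over $\mathcal D=\mathcal D_V$. Let $Z_\xi$ be the vector field by which $\xi\in\mathfrak g$ acts on functions. For an equivariant $\mathcal O_V$-module $M$, let $\mathfrak g$ act on $M\otimes_{\mathcal O}\mathcal D$ by
$$\xi\cdot(a\otimes P)=\xi a\otimes P+a\otimes(Z_\xi-\beta(\xi))P .$$
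Let $T(M,\beta)=\bigwedge^{-\bullet}\mathfrak g\otimes M\otimes_{\mathcal O}\mathcal D$ be the Chevalley–Eilenberg complex, and put $\tau(M,\beta)=H^0T(M,\beta)$. We omit $M$ when $M=\mathcal O_X$. Thus
$$\tau(\beta)=\mathcal D\Big/\Big(I_X\mathcal D+\sum_\xi (Z_\xi-\beta(\xi))\mathcal D\Big).$$
These are the right-module forms of $\hat T(\rho,X,\beta)$ and $\hat\tau(\rho,X,\beta)$ in [GS], with the same $\beta$. The tautological system proper is the Fourier transform of $\tau(\beta)$. Fourier transform commutes with the duality $\mathbb D$ up to $v\mapsto -v$, so we work with $\tau(\beta)$.

By Lemma 1 below, $\tau(\beta)$ has support $X$ exactly when $\beta$ lies in
$$\mathcal B=\{\beta:\ \beta(\xi)=\operatorname{tr}(\xi\mid T_yY)\text{ for all }\xi\in\mathfrak h\}.$$
It then restricts to a rank one connection $\mathcal L_\beta$ on $Y$. If $k=0$, every parameter lies in $\mathcal B$.

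### Known results

Suppose that $X$ has finitely many orbits and is Gorenstein, with $\omega_X$ generated by a section of degree $\gamma_0$. The main theorem of [GS] (Theorem 1.1, made precise in 4.3, 4.6 and 5.1 there) says that $T(\beta)$ has cohomology in degrees $[-k,0]$ and
$$\mathbb D\tau(\beta)\cong H^{-k}T(\delta+\gamma_0-\beta).\tag{1}$$
For Cohen–Macaulay $X$ the right side becomes $H^{-k}T(\omega_X,\delta-\beta)$. Formula (1) exhibits the dual as a tautological system when $k=0$. Some cases with $k=1$ are treated in [GS, Proposition 5.8]. The authors suggest that such a description holds "essentially only" when $k=0$.

More is known in special cases.

- For tori, Walther [Wa] proved that the dual is tautological outside a finite hyperplane arrangement. Steiner proved this for all parameters in the normal homogeneous case [St2], using his description of these systems by mixed direct images [St1].
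- For cones over flag varieties, $\tau(\beta)$ is computed in [GRSSW]. In the Gorenstein case $T(0)$ and $T(\gamma_0)$ are computed in [GRSW].
- Systems on reductive monoids were introduced by Kapranov [Ka], who proved holonomicity and studied nonresonant parameters. Related rank bounds are in [FL].

### New results

Let $x\in X$, let $S$ be a maximal torus of $G_x$, and let $\chi$ be a character of $S$. We call $\{\beta:\beta|_{\operatorname{Lie}S}=\chi\}$ a *resonance subspace* of $x$.

Let $\mathcal H\subset\mathfrak g\otimes\mathcal O_Y$ be the bundle of stabilizer algebras. Then $\bigwedge^k\mathcal H=\bigwedge^m\mathfrak g\otimes\omega_Y$. So a nowhere vanishing section $\sigma$ of $\omega_Y^{\otimes2}$ of degree $\gamma$ determines, up to a scalar, a section
$$\zeta\in\Gamma\big(Y,\textstyle\bigwedge^k\mathcal H\otimes\omega_Y\big)\subset\bigwedge^k\mathfrak g\otimes\Gamma(Y,\omega_Y)$$
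of degree $\gamma-\delta$.

**Theorem A.** *Let $G$ and $X$ be arbitrary. Let $X^\circ\supset Y$ be a $G$-stable open subset of $X$ that is Cohen–Macaulay and has finitely many orbits, for instance $X^\circ=Y$. Fix the sections in (ii) and (iii) where they exist. There is a **finite** union $R$ of resonance subspaces of points of $X\setminus X^\circ$ such that the following hold for $\beta\notin R$.*

*(i) $T(\beta)$ has holonomic cohomology, concentrated in degrees $[-k,0]$.*

*(ii) If $\omega_{X^\circ}$ is generated by a section of degree $\gamma_0$, then (1) holds.*

*(iii) Suppose that $\sigma$ exists, that $X^\circ$ is Gorenstein, and that $\zeta$ extends to $X^\circ$ without zeros. (The last two conditions are automatic for $X^\circ=Y$.) If $\beta\in\mathcal B$, then*
$$\mathbb D\tau(\beta)\cong\tau(\gamma-\beta).$$

*Conversely, if $\mathbb D\tau(\beta)\cong\tau(\tilde\beta)$ for some $\beta\in\mathcal B$ and some $\tilde\beta$, then a section $\sigma$ of degree $\beta+\tilde\beta$ exists.*

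Under the hypotheses of [GS] one can take $X^\circ=X$. Then $R$ is empty, and we recover their main theorem.

Suppose that for each $x\in X\setminus X^\circ$ some character of $G$ is trivial on $H$ but not on $G_x^\circ$. Then $R\cap\mathcal B$ lies in finitely many hyperplanes of $\mathcal B$. For tori this gives Walther's theorem. Without such a condition, $R$ may contain $\mathcal B$.

For example, let $G=\mathbb C^*\times G_0$, where $\mathbb C^*$ acts by scaling and $G_0$ is semisimple with finitely many orbits in the nullcone. Let $Y$ be the cone over a nonzero closed $G_0$-orbit. Then $H$ is reductive, so an invariant $\sigma$ exists (see Section 4), and a power of the scaling character satisfies the condition above. Hence $\mathbb D\tau(\beta)\cong\tau(-\beta)$ for all but finitely many $\beta$, whatever the singularities of $X$ and the value of $k$.

Next we make the exceptional parameters explicit. Replacing $V$ by the span of $X$ is harmless, by Kashiwara's equivalence. Call a cocharacter $\lambda$ *contracting* if its weights on $V$ are nonnegative. For such $\lambda$ define:

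- $\kappa(\lambda)$, minus the sum of the negative weights of $\lambda$ on $\mathfrak g$;
- $b(\lambda)$, the least $\lambda$-degree in $\bigoplus_i\operatorname{Ext}^i_{\mathcal O_V}(\mathcal O_X,\omega_V)$.

Consider the following condition.

**(C)** $G$ is reductive, $\partial Y=X\cap\{f=0\}$ for a polynomial $f$, and each irreducible component of $\partial Y$ has the form $X_i=G\cdot X^{\lambda_i}$ with $\lambda_i$ contracting.

Put $\kappa_i=\kappa(\lambda_i)$ and $\ell_i=\min(1,b(\lambda_i)-\kappa_i)$. The *walls* are the finitely many hyperplanes
$$\beta(\lambda_i)=c,\qquad c\in\mathbb Z,\quad \ell_i\le c\le\kappa_i .$$
For closed $A\subset\partial Y$, consider the inclusions $Y\xrightarrow{j}V\setminus A\xrightarrow{\iota}V$ and the derived functor $E_A=\iota_!j_*$.

**Theorem B.** *Assume (C), and let $\beta\in\mathcal B$ lie on no wall. Let $A$ be the union of the $X_i$ with $\beta(\lambda_i)\in\mathbb Z_{>0}$.*

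*(i) $T(\beta)$ is holonomic, and $H^pT(\beta)\cong E_A\big(H^pT(\beta)|_Y\big)$ for all $p$. In particular $\tau(\beta)\cong E_A\mathcal L_\beta$.*

*(ii) $\mathbb D\tau(\beta)\cong\tau(\chi-\beta)$ for a character $\chi$ of $G$.*

*(iii) If $X$ is Cohen–Macaulay and $Y$ has an invariant volume form, then*
$$\mathbb D\tau(\beta)\cong\tau(\omega_X,-\beta).\tag{2}$$
*That is, $H^{-k}$ can be replaced by $H^0$ in the duality formula of [GS].*

Condition (C) allows infinitely many orbits. It holds for all reductive monoids. It also holds if $Y$ is a wavefront spherical variety, for instance a symmetric variety, and $\partial Y$ is cut out by one equation. In both cases one can arrange $\ell_i=1$ when $X$ is normal (Proposition 6 and Section 5). Normal toric varieties therefore have no walls, which recovers Steiner's duality theorem.

For monoids we can also treat the walls. Let $K\subset GL_r$ be connected reductive, let $X$ be its closure in $V=\operatorname{Mat}_r$, and let $G=K\times K$. Let $\Sigma$ be the cone of cocharacters of a maximal torus of $K$ that have nonnegative weights on $\mathbb C^r$. We view them in the first factor of $G$ and put $e_\lambda=\lim_{t\to0}\lambda(t)$. Let the $\lambda_i$ be the primitive generators of the extremal rays of $\Sigma$, up to the Weyl group $W$.

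**Theorem C.** *Let $X$ be such a monoid, assumed normal, and let $\beta\in\mathcal B$ be arbitrary. Let $A$ be the union of the $\overline{Ke_\lambda K}$ with $\lambda\in\Sigma$ and $\operatorname{Re}\beta(\lambda)>\kappa(\lambda)$.*

*(i) $\tau(\beta)\cong H^0\iota_!j_*\mathcal L_\beta$ and $\mathbb D\tau(\beta)\cong H^0\iota_*j_!\mathcal L_{-\beta}$.*

*(ii) Formula (2) holds **if and only if** $\beta(\lambda_i)\notin\{1,\dots,\kappa_i\}$ for all $i$.*

*(iii) For $X=\operatorname{Mat}_r$, the module $\mathbb D\tau(\beta)$ is isomorphic to some $\tau(\tilde\beta)$ if and only if $\beta(\lambda_1)\notin\{1,\dots,r-1\}$.*

Part (iii) shows that exceptional parameters cannot be avoided when $k>0$, even for smooth $X$ with finitely many orbits. This example may be compared with the quiver description in [LW].

Finally, we confirm the expectation stated in [GS, §5.3].

**Corollary D.** *Let $X$ be a Gorenstein cone over a flag variety as in [GS, §5.3], and let $\beta$ be the degree of a generator $\Omega$ of $\omega_X$. Let $\zeta_0$ be the section of $\bigwedge^k\mathcal H$ corresponding to $\Omega$. Up to a nonzero scalar, the natural morphism $\tau(\beta)\to\mathbb D\tau(\beta)=H^{-k}T(0)$ sends $1$ to $[\zeta_0\otimes1]$.*

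The proofs use the derived duality formula of [GS]. The nonresonance argument goes back to [GKZ]. Mixed direct images, and the reversal of signs along boundary components, come from [St1, St2]. The weight estimate in Lemma 5 is in the spirit of [MN]. For general facts on $\mathcal D$-modules see [HTT].

## 2. Preliminaries

A quasi-coherent $\mathcal D$-module with a compatible rational $G$-action is *$\beta$-equivariant* if the derivative of the action satisfies
$$uZ_\xi=\beta(\xi)u-\xi u .\tag{3}$$
By (3), every $\mathcal D$-submodule of such a module on $V$ is $G$-stable. So subquotients are again $\beta$-equivariant.

The cohomology of $T(M,\beta)$ is $\beta$-equivariant. Indeed, $G$ acts diagonally on the complex. The derivative of this action plus right multiplication by $Z_\xi-\beta(\xi)$ is the usual action of $\xi$ on a Chevalley–Eilenberg complex. That action is null-homotopic by Cartan's formula.

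We use two results of [GS], valid for coherent equivariant $M$ on any $G$-stable open subset of $V$. First, $T(M,\beta)$ is holonomic if $M$ is supported on finitely many orbits [GS, Corollary 3.4]. Second, by [GS, Proposition 2.20 and Lemma 3.7],
$$\mathbb DT(M,\beta)\cong T(M^\dagger,\delta-\beta)[-m],\qquad M^\dagger=R\mathcal Hom_{\mathcal O}(M,\omega_V)[\dim V].\tag{4}$$
Where $X$ is Cohen–Macaulay, $\mathcal O_X^\dagger=\omega_X[n]$. For reductive $G$ we represent $M^\dagger$ using a finite resolution of $M$ by equivariant vector bundles.

Let $M$ be a coherent equivariant $\mathcal O_X$-module. On $V\setminus\partial Y$, the complex $T(M,\beta)$ is the direct image of $T_Y(M,\beta)=\bigwedge^{-\bullet}\mathfrak g\otimes M|_Y\otimes\mathcal D_Y$. Restriction to $Y$ is always understood through Kashiwara's equivalence. Write $\tau_Y=H^0T_Y$.

**Lemma 1.**

*(a) $\tau(\beta)|_Y$ is a rank one connection $\mathcal L_\beta$ if $\beta\in\mathcal B$, and is zero otherwise.*

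*(b) For $\beta\in\mathcal B$, the fibre at $y$ identifies coherent $\beta$-equivariant $\mathcal D_Y$-modules with finite-dimensional representations of $H/H^\circ$. If $\mathfrak h$ acts trivially on the fibre $M_y$, then $\tau_Y(M,\beta)$ corresponds to $M_y$.*

*(c) For $\beta\in\mathcal B$, we have $\mathbb D\mathcal L_\beta\cong\tau(\tilde\beta)|_Y$ if and only if $\omega_Y^{\otimes2}$ has a nowhere vanishing section of degree $\beta+\tilde\beta$.*

*Proof.* For $\xi\in\mathfrak h$, the field $Z_\xi$ on $Y$ vanishes at $y$ and has divergence $-\operatorname{tr}(\xi\mid T_yY)$ there. Hence $Z_\xi\equiv\operatorname{tr}(\xi\mid T_yY)$ modulo $\mathcal D_Y\mathfrak m_y$. Take the fibre of $M\otimes\mathcal D_Y$ at $y$ for the right $\mathcal O_Y$-structure. Its order zero part is therefore the $\mathfrak h$-module
$$F=M_y\otimes\det T_yY\otimes\mathbb C_{-\beta}.\tag{5}$$
By the Poincaré–Birkhoff–Witt theorem, the whole fibre is $U\mathfrak g\otimes_{U\mathfrak h}F$. So $\tau_Y(M,\beta)$ has fibre $F/\mathfrak hF$.

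The $Z_\xi$ span the tangent bundle of $Y$. Hence $\tau_Y(M,\beta)$ is a quotient of $M|_Y$ as an equivariant $\mathcal O_Y$-module. This proves (a) and the last sentence of (b).

By (3), a $\beta$-equivariant $\mathcal D_Y$-module and its morphisms are determined by the underlying equivariant $\mathcal O_Y$-module, hence by the fibre at $y$. On this fibre $\mathfrak h$ acts by $\beta-\operatorname{tr}(\,\cdot\mid T_yY)=0$. This proves (b).

Finally, $\mathbb D\mathcal L_\beta=\mathcal Hom(\mathcal L_\beta,\omega_Y)\otimes\omega_Y$ is $\omega_Y^{\otimes 2}$ with the action $\sigma Z_\xi=-\beta(\xi)\sigma-\xi\sigma$. This gives (c). ∎

**Lemma 2.** *Let $C$ be a bounded complex of $\mathbb C[V]$-modules whose cohomology has countable dimension, and let $A\subset V$ be closed. If $R\Gamma_xC=0$ for all closed points $x\in A$, then $R\Gamma_AC=0$.*

*Proof.* We use Dixmier's observation: if $a$ is an endomorphism of a nonzero vector space of countable dimension, then some $a-c$ with $c\in\mathbb C$ is not invertible. Otherwise the space would be a $\mathbb C(t)$-vector space.

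Suppose that $C'=R\Gamma_AC\neq0$. Its cohomology has countable dimension. Apply the observation to the coordinates one at a time, passing to the cone at each step. We obtain a point $x$ whose Koszul complex $\mathrm{Kos}_x$ satisfies $C'\otimes \mathrm{Kos}_x\neq0$. But $C'\otimes \mathrm{Kos}_x\simeq R\Gamma_xC'\otimes \mathrm{Kos}_x$, and $R\Gamma_xC'=0$ whether or not $x\in A$. ∎

**Lemma 3.** *Let $\lambda$ be a cocharacter. Let $\mathcal N\ne0$ be a $\lambda$-graded $\mathcal D$-module that is supported in $V^\lambda$ and satisfies (3) for $\xi=\lambda$. Then $-\beta(\lambda)$ occurs as a $\lambda$-degree in $\mathcal N$. In particular it is an integer.*

*Proof.* Choose linear coordinates $x_a$ of $\lambda$-degrees $w_a$, so that $Z_\lambda=-\sum w_ax_a\partial_a$. There is a nonzero homogeneous $u\in\mathcal N$ killed by all $x_a$ with $w_a\ne0$. If $u$ has degree $d$, then $0=uZ_\lambda=(\beta(\lambda)+d)u$. ∎

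## 3. Proofs of Theorem A and Corollary D

Put $V^\circ=V\setminus(X\setminus X^\circ)$. On $V^\circ$ the complex $T(\beta)$ is holonomic, and its dual $T(\omega_X,\delta-\beta)[-k]$ lies in degrees $\le k$. So on $V^\circ$, statements (i) and (ii) of Theorem A hold for every $\beta$, and
$$\mathbb D\tau(\beta)=H^{-k}T(\omega_X,\delta-\beta).$$
We now compute this cohomology module.

**Proposition 4.** *Let $\beta\in\mathcal B$. Suppose that $X^\circ$ is Gorenstein and that $\zeta$ extends regularly to $X^\circ$. Then $1\mapsto[\zeta\otimes1]$ defines a morphism*
$$\Phi\colon\tau(\gamma-\beta)\longrightarrow H^{-k}T(\omega_X,\delta-\beta)$$
*on $V^\circ$. It is an isomorphism away from the zeros of $\zeta$.*

*Proof.* We first show that $\zeta\otimes1$ is a cycle. The terms of the complex are locally free over $\mathcal O_{X^\circ}$, so it suffices to check this in $T_Y(\omega_Y,\delta-\beta)$. There it suffices to check it on each fibre for the right $\mathcal O_Y$-structure.

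In the fibre at $y$, the element $\zeta\otimes 1$ lies in the top term of the subcomplex $\bigwedge^\bullet\mathfrak h\otimes F$, with $F$ as in (5). Here $F=\mathbb C_{\beta-\delta}=(\bigwedge^k\mathfrak h)^*$, because $\beta\in\mathcal B$. Thus $\mathfrak h$ acts trivially on $\bigwedge^k\mathfrak h\otimes F$, which means that the top differential vanishes. The same holds at every point of $Y$.

The class $u=[\zeta\otimes1]$ is killed by $I_X$ and has degree $\gamma-\delta$. By (3),
$$uZ_\xi=(\delta-\beta)(\xi)u+(\gamma-\delta)(\xi)u=(\gamma-\beta)(\xi)u .$$
So $\Phi$ is well defined.

Now work on a small affine open set on which $\zeta$ has no zeros. Since $\zeta$ is decomposable, it defines a morphism to the Grassmannian of $k$-planes in $\mathfrak g$. So $\mathcal H$ extends to a subbundle of $\mathfrak g\otimes\mathcal O_X$. Choose a free complement, of rank $n$.

Write $C_p=\bigwedge^p\mathfrak g\otimes\omega_X\otimes\mathcal D$. Filter it by $F_iC_p=\bigwedge^p\mathfrak g\otimes\omega_X\otimes F_{i-p}\mathcal D$, using the order filtration. Then $\operatorname{gr}C$ is the Koszul complex of the symbols of the $Z_\xi$ on $X\times V^*$, tensored with $\omega_X$.

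The symbols coming from $\mathcal H$ vanish, since they vanish over the dense set $Y$. The remaining $n$ symbols cut out the union of the conormal bundles of finitely many orbits. This set has codimension $n$ in the Cohen–Macaulay variety $X^\circ\times V^*$, so the Koszul complex of these $n$ symbols has no higher homology. Consequently:

- $H_p(\operatorname{gr}C)=0$ for $p>k$;
- $H_k(\operatorname{gr}C)$ is free on $\zeta$ over $\operatorname{gr}\mathcal D/J$, where $J$ is generated by $I_X$ and the symbols of the $Z_\xi$.

Given a cycle in $C_k$, we can lower its filtration level by subtracting a boundary and an element $\zeta\otimes P$. By induction $\Phi$ is surjective.

Suppose that $\zeta\otimes P=dc$ with $P\in F_i\mathcal D$. As $H_{k+1}(\operatorname{gr}C)=0$, we can change $c$ by boundaries until $c\in F_{i+k}C_{k+1}$. Then the order $i$ symbol of $P$ lies in $J$. So the class of $P$ in $\tau(\gamma-\beta)$ has a representative of order less than $i$. By induction this class is zero, and $\Phi$ is injective. ∎

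*Proof of Theorem A.* The converse statement follows from Lemma 1(c). We have proved (i)–(iii) on $V^\circ$, and must extend them to $V$.

*Step 1: nonresonant parameters.* Let $A=X\setminus X^\circ$, and suppose that $\beta$ lies in no resonance subspace of a point of $A$. Then each $x\in A$ is fixed by a cocharacter $\lambda$ with $\beta(\lambda)\notin\mathbb Z$.

Let $\mathcal N$ be coherent and $\beta$-equivariant. The modules $H^i_x\mathcal N$ are computed by a Čech complex on $\lambda$-homogeneous coordinates centred at $x$. So they are $\lambda$-graded and satisfy (3) for $\lambda$. They vanish by Lemma 3, and Lemma 2 gives $R\Gamma_A\mathcal N=0$. The same holds for every subquotient of $\mathcal N$.

Therefore, if $\mathcal N|_{V^\circ}$ is holonomic, then $\mathcal N$ is holonomic and is the minimal extension of $\mathcal N|_{V^\circ}$. This applies to the cohomology of $T(\beta)$. It also applies to that of $T(\gamma-\beta)$ and $T(\delta+\gamma_0-\beta)$, because $\gamma,\gamma_0,\delta$ are characters of $G$. Minimal extension commutes with $\mathbb D$, so (i)–(iii) hold for $\beta$.

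*Step 2: the set $\mathcal G$ of parameters for which (i)–(iii) hold is a countable union of constructible sets.* By Noetherian induction, it suffices to prove this on a dense open subset of each irreducible subvariety $Z$ of the parameter space.

Our complexes form families of finitely generated $\mathcal D\otimes\mathbb C[Z]$-modules. By generic freeness for associated graded modules, any finitely many such modules become free over $\mathbb C[Z]$ after shrinking $Z$. Apply this to the cokernels of the differentials and to the cohomology. Then cohomology commutes with specialization. Apply it again to the duals of free resolutions of the cohomology modules. Then their $\operatorname{Ext}^i(-,\mathcal D)$, for $i\le\dim V$, also commute with specialization.

Holonomicity means that these Ext modules vanish for $i<\dim V$, and the dual is then given by $i=\dim V$. So on the shrunken $Z$, each conclusion amounts to finitely many statements of the following form: two given finitely presented families have isomorphic fibres at $\beta$.

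An isomorphism and its inverse are described by finitely many matrices over $\mathcal D$ satisfying polynomial identities with the presentation matrices. If we bound the degrees of the entries, the set of $\beta$ admitting a solution is constructible, by Chevalley's theorem. Taking the union over all bounds proves the claim.

*Step 3: finiteness.* There are only countably many resonance subspaces, since $G$ has countably many conjugacy classes of tori and parameters are conjugation invariant. By Step 1, the parameter space is covered by $\mathcal G$ and the resonance subspaces of points of $A$. By Step 2, this gives a countable cover by constructible sets.

Any such cover of a complex variety has a finite subcover. Indeed, an irreducible complex variety is not a countable union of proper closed subsets. So one member of the cover contains a dense open subset, and Noetherian induction applies. Hence finitely many resonance subspaces cover the complement of $\mathcal G$. ∎

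*Proof of Corollary D.* Here $X$ is normal of dimension at least two and has two orbits. Also $\delta=0$, and $\beta\in\mathcal B$ because $\Omega$ has degree $\beta$. By normality $\zeta_0$ extends over the vertex.

Apply Proposition 4 with $X^\circ=X$, $\sigma=\Omega^2$ and $\gamma=2\beta$. The generator $\Omega$ identifies $T(\omega_X,-\beta)$ with $T(0)$. We obtain a morphism $\tau(\beta)\to\mathbb D\tau(\beta)$ sending $1$ to $[\zeta_0\otimes1]$, and it is an isomorphism over $Y$.

By [GRSSW], as recalled in [GS, §5.3], we have $\tau(\beta)=H^0j_!\omega_Y$ for $j\colon Y\to V$. Hence $\operatorname{Hom}(\tau(\beta),\mathbb D\tau(\beta))=\operatorname{End}(\omega_Y)=\mathbb C$, and the claim follows. ∎

## 4. Proof of Theorem B

The next lemma holds for every connected $G$. Section 5 applies it to a non-reductive group.

**Lemma 5.** *Let $\lambda$ be contracting. Let $M$ be a bounded complex of coherent equivariant $\mathcal O_V$-modules such that the cohomology of $M^\dagger$ has $\lambda$-degrees $\ge b$, where $b\in\mathbb Z$. If $\beta(\lambda)\notin b-\kappa(\lambda)+\mathbb N$, then $R\Gamma_xT(M,\beta)=0$ for all $x\in G\cdot V^\lambda$.*

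*Proof.* The ring $\mathbb C[V]$ is nonnegatively graded. So $M^\dagger$ has a graded free resolution with generators in degrees $\ge b$. By biduality, $M$ is represented by a bounded-below complex of sums of copies of $\omega_V$, with degrees lowered by at least $b$. Since $H^\bullet_{V^\lambda}(\omega_V)$ has degrees $\le0$, the modules $H^\bullet_{V^\lambda}(M)$ have degrees $\le-b$.

Let $\check C$ be the extended Čech complex on the coordinates of positive degree. The $\mathfrak g$-action extends to localizations, and
$$R\Gamma_{V^\lambda}T(M,\beta)=T(\check C\otimes M,\beta).$$
The cohomology of this complex is $\lambda$-graded, and satisfies (3) for $\lambda$ by Cartan's formula.

Filtering by exterior degree shows that this cohomology is built from subquotients of $\bigwedge\mathfrak g\otimes H^\bullet_{V^\lambda}(M)\otimes\mathbb C[\partial]$. The three factors have degrees at most $\kappa(\lambda)$, $-b$ and $0$. If the cohomology were nonzero, Lemma 3 would show that $-\beta(\lambda)$ is an integer $\le\kappa(\lambda)-b$, contrary to the hypothesis.

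So $R\Gamma_xT(M,\beta)=0$ for $x\in V^\lambda$. Now translate by $G$. ∎

Let $G$ be reductive, so that $\delta=0$. The set $G\cdot X^\lambda$ is closed, because $X^\lambda$ is stable under a parabolic subgroup. Let $M$ be a coherent equivariant module with $\lambda$-degrees $\geq a$, and let $b$ be as in Lemma 5. Apply Lemmas 2 and 5 to $M$, and by (4) to $M^\dagger$. We get
$$\begin{aligned}\beta(\lambda)\notin b-\kappa(\lambda)+\mathbb N&\ \Longrightarrow\ R\Gamma_{GX^\lambda}\,T(M,\beta)=0,\\ \beta(\lambda)\notin \kappa(\lambda)-a-\mathbb N&\ \Longrightarrow\ R\Gamma_{GX^\lambda}\,\mathbb DT(M,\beta)=0.\end{aligned}\tag{6}$$
For $M=\mathcal O_X$ we can take $a=0$ and $b=b(\lambda)$.

*Proof of Theorem B.*

*Step 1: the open orbit.* The orbit $Y$ is affine, so $H$ is reductive by Matsushima's theorem. It preserves a nondegenerate quadratic form on $\mathfrak h$, and hence acts on $\det T_yY=\det(\mathfrak g/\mathfrak h)$ by signs. So $\omega_Y^{\otimes2}$ has an invariant generator, and Lemma 1(c) gives $\mathbb D\mathcal L_\beta\cong\mathcal L_{-\beta}$.

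It also follows that $\mathcal B=\Lambda\otimes\mathbb C$, where $\Lambda$ is the group of characters of $G$ trivial on $H$. The elements of $\Lambda$ are the degrees of the units on $Y$. Multiplication by a unit gives $T_Y(M,\beta+\mu)\cong T_Y(M,\beta)$ for $\mu\in\Lambda$. The degree $\chi_f$ of the unit $f$ satisfies $\chi_f(\lambda_i)>0$, since $f(\lambda_i(t)y)\to0$ as $t\to0$.

*Step 2: boundary conditions.* Let $A'$ be the union of the $X_i$ with $\beta(\lambda_i)\notin\mathbb Z_{>0}$, so that $A\cup A'=\partial Y$. Let $C$ be a bounded coherent complex supported on $X$ with $C|_Y$ holonomic. Say that $C$ has *type $(A,A')$* if
$$R\Gamma_A\mathbb DC=0\quad\text{and}\quad R\Gamma_{A'}C=0 .$$
In that case $C|_{V\setminus A}=j_*(C|_Y)$ and $\mathbb DC=\iota_*(\mathbb DC|_{V\setminus A})$. Hence $C$ is holonomic and $C\cong E_A(C|_Y)$. Its dual has type $(A',A)$.

Since $\beta$ lies on no wall, each integral value $\beta(\lambda_i)$ exceeds $\kappa_i$ if it is positive, and is less than $\ell_i$ otherwise. By (6), $T(\beta)$ has type $(A,A')$.

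Choose $\beta_1\in\Lambda\otimes\mathbb Q$ with $\beta_1(\lambda_i)=\beta(\lambda_i)$ whenever the latter is an integer. This is possible because these are rational linear equations with a complex solution. Let $\mu\in\Lambda$ be a positive multiple of $\beta_1-\varepsilon\chi_f$, for small rational $\varepsilon>0$. Then $\mu(\lambda_i)>0$ if $\beta(\lambda_i)\in\mathbb Z_{>0}$, and $\mu(\lambda_i)<0$ if $\beta(\lambda_i)\in\mathbb Z_{\le0}$. By (6), for each coherent equivariant $\mathcal O_X$-module $M$ and all integers $q\gg0$,
$$T(M,\beta+q\mu)\text{ has type }(A,A'),\qquad T(M,-\beta-q\mu)\text{ has type }(A',A).\tag{7}$$

*Step 3: exactness.* We claim that, for every coherent $\beta$-equivariant $\mathcal D_Y$-module $\mathcal N$, the complex $E_A\mathcal N$ has type $(A,A')$ and is concentrated in degree $0$.

Let $M$ be a coherent equivariant extension to $X$ of the bundle attached to the regular representation of $H/H^\circ$. Put $C=T_Y(M,\beta)$. By Lemma 1(b), the module $\mathcal N$ and all the $H^pC$ are sums of direct summands of $H^0C$. By (7), $E_AC\cong T(M,\beta+q\mu)$. So the functor $\Psi=R\Gamma_{A'}E_A$ kills $C$.

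Suppose that $\Psi(H^0C)\neq0$, and let $d$ be its top cohomological degree. Every $\Psi(H^pC)$ then lies in degrees $\le d$. Since $C$ lies in degrees $\le0$, we get $H^d\Psi(C)=H^d\Psi(H^0C)\ne0$, a contradiction. Hence $\Psi(\mathcal N)=0$, and $E_A\mathcal N$ has type $(A,A')$. By Step 2,
$$\mathbb DE_A\mathcal N\cong E_{A'}\mathbb D\mathcal N.\tag{8}$$

The functor $j_*$ is exact because $Y$ is affine, and $\iota_!$ is right exact. So both $E_A\mathcal N$ and its dual (8) lie in degrees $\le0$. This proves the claim. The same argument applies to $E_{A'}$ and $(-\beta)$-equivariant modules.

*Step 4: conclusion.* Part (i) follows from Step 3 and $T(\beta)\cong E_A(T(\beta)|_Y)$. By (8), (7) and Step 3,
$$\mathbb D\tau(\beta)\cong E_{A'}\mathcal L_{-\beta}\cong\tau(-\beta-q\mu),$$
which is (ii).

If $X$ is Cohen–Macaulay, then $T(\omega_X,-\beta)=(\mathbb DT(\beta))[k]$ has type $(A',A)$. So $\tau(\omega_X,-\beta)\cong E_{A'}\tau_Y(\omega_Y,-\beta)$. An invariant volume form identifies $\tau_Y(\omega_Y,-\beta)$ with $\mathcal L_{-\beta}$. This proves (iii). ∎

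Recall that a spherical variety is *wavefront* if its cone of invariant valuations is the image of the antidominant chamber [SV].

**Proposition 6.**

*(a) Assume (C), with $X$ normal and Cohen–Macaulay. Let $\mathfrak g_+$ be the sum of the positive weight spaces of $\lambda_i$. If $\mathfrak g_+$ meets the stabilizer algebra of some point of $Y$ trivially, then $b(\lambda_i)>\kappa_i$. Thus $\ell_i=1$.*

*(b) Let $Y$ be wavefront spherical, with $\partial Y=X\cap\{f=0\}$, and let $X$ span $V$. Then (C) holds. If $X$ is normal, the $\lambda_i$ can be chosen with $\ell_i=1$.*

*Proof.* (a) Write $\lambda=\lambda_i$. Since $G\cdot X^\lambda$ is a divisor and $X$ is normal, $X^\lambda$ contains a smooth point $z$ of $X$. Choose homogeneous local coordinates at $z$. Their degrees are nonnegative; let $w$ be their sum. Expanding sections of $\omega_X$ in these coordinates gives $b(\lambda)\ge w$.

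Let $\pi$ be the wedge product of the fields $Z_\xi$ over a basis of $\mathfrak g_+$. It is nonzero by hypothesis and has degree $-\kappa_i$. Expanding $\pi$ gives $\kappa_i\le w$.

Suppose that $\kappa_i=w$. Then the coefficients of $\pi$ involve only the coordinates of degree zero. So $\pi$ is nonzero at some $z'\in X^\lambda$ near $z$. There $\mathfrak g_+$ injects into the positive part of $T_{z'}X$. The sums of the weights agree, so it maps onto this part, which is a complement of $T_{z'}X^\lambda$. Then $G\cdot X^\lambda$ is dense in $X$, a contradiction. Hence $\kappa_i<w\le b(\lambda)$.

(b) A component $X_i$ of $\partial Y$ is the centre of an invariant valuation $v$. After scaling $v$, there is a dominant cocharacter $\lambda$ such that $v$ equals $-\langle\mu,\lambda\rangle$ on each simple submodule of $\mathbb C[X]$ of highest weight $\mu$. This number is the least $\lambda$-degree in that submodule. As $v\geq 0$ on $\mathbb C[X]$, the cocharacter $\lambda$ is contracting.

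The ideal of $G\cdot X^\lambda$ is the sum of the simple submodules having only positive degrees. This is the ideal $\{v>0\}$ of $X_i$. So (C) holds.

Let $P$ be the stabilizer of the open Borel orbit. By the local structure theorem [Ti], the weights $\mu$ are characters of $P$, and the unipotent radical of $P$ acts freely on that orbit. Replace $\lambda$ by the sum of its conjugates under the Weyl group of the Levi subgroup of $P$. This keeps $\lambda$ dominant, only rescales $v$, and puts $\mathfrak g_+$ inside the nilradical of $\operatorname{Lie}P$. Normal spherical varieties are Cohen–Macaulay [Ti], so (a) applies. ∎

## 5. Proof of Theorem C

We use the standard description of orbits [Re, Ti]. The closure in $\operatorname{Mat}_r$ of any connected reductive $K\subset GL_r$ is $\bigcup_{\lambda\in\Sigma}Ke_\lambda K$. The orbits correspond to the $W$-classes of faces of $\Sigma$, and the correspondence reverses inclusions.

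In particular $\partial Y=X\cap\{\det=0\}$ has components $\overline{Ke_{\lambda_i}K}=G\cdot X^{\lambda_i}$, so (C) holds. A normal monoid is spherical, hence Cohen–Macaulay, and the first factor of $G$ acts freely on $Y=K$. So Proposition 6(a) gives
$$b(\mu)>\kappa(\mu)\quad\text{for each generator }\mu\text{ of an extremal ray of }\Sigma.\tag{9}$$

### Proof of (i)

The complex $T(\beta)$ is holonomic, and (6) gives $R\Gamma_A\mathbb DT(\beta)=0$. Hence $\tau(\beta)=H^0\iota_!(\tau(\beta)|_{V\setminus A})$. It remains to show that the natural map $\tau(\beta)\to j_*\mathcal L_\beta$ is an isomorphism on $V\setminus A$. The formula for the dual then follows.

By equivariance it suffices to work near an idempotent $e=e_\lambda\notin A$. We will replace $G$ by a subgroup adapted to $e$, for which Lemma 5 gives a better bound.

Let $\Sigma_e=\{\mu\in\Sigma:\mu(t)e=e\}$, a face of $\Sigma$. Since $e\notin A$,
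$$\operatorname{Re}\beta(\mu)\le\kappa(\mu)\qquad(\mu\in\Sigma_e).\tag{10}$$

*Step 1: a stronger inequality.* We may take $\lambda$ to be the sum of the primitive generators of the rays of $\Sigma_e$. Then the stabilizer of $e$ in $W$ fixes $\lambda$. Let $L\subset K$ be the centralizer of $\lambda$. Let $U^+$ and $U^-$ be the unipotent subgroups on which $\lambda$ has positive and negative weights.

The stabilizer of $\operatorname{im}e$ in $K$ is a parabolic subgroup containing $LU^-$. Its Weyl group fixes $e$, hence $\lambda$, so it equals $LU^-$. Likewise the stabilizer of $\ker e$ is $LU^+$.

Let $\mu\in\Sigma_e$. For every $q\in\mathbb N$ we have $e_{\lambda+q\mu}=e$. So the root groups on which $\lambda+q\mu$ has weight $\le0$ stabilize $\operatorname{im}e$. It follows that $\alpha(\mu)\ge0$ for all roots $\alpha$ of $U^+$. Let $\nu$ be the sum of these roots, and let $\kappa_L$ denote $\kappa$ for the group $L$. Then
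$$\kappa(\mu)=\kappa_L(\mu)+\nu(\mu).$$

The cocharacter $\bar\mu=\sum_{w\in W_L}w\mu$ lies in $\Sigma_e$ and has $\kappa_L(\bar\mu)=0$. Both $\beta$ and $\nu$ are $W_L$-invariant. So (10) for $\bar\mu$ gives $\operatorname{Re}\beta(\mu)\le\nu(\mu)$. With (9), we obtain for every extremal $\mu\in\Sigma_e$
$$\operatorname{Re}\beta(\mu)<b(\mu)-\kappa_L(\mu).\tag{11}$$

*Step 2: local structure.* Let $V_e$ be the set of $x\in V$ such that $exe$ is invertible on $\operatorname{im}e$, and put $X_e=X\cap V_e$. We have $eU^+=\{e\}=U^-e$. So $V_e$ is a principal open neighbourhood of $e$, stable under
$$Q=LU^+\times U^-\subset G.$$

The morphism $x\mapsto xe(exe)^{-1}$ sends $u^+lu^-$ to $u^+e$. The orbit $U^+e$ is closed because $U^+$ is unipotent, and it is free by Step 1. Since $U^+LU^-$ is dense in $X_e$, we get a morphism $X_e\to U^+$ that is left $U^+$-equivariant and right $U^-$-invariant. Symmetrically we get a morphism $X_e\to U^-$.

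Let $Z$ be the fibre of these two morphisms over $(1,1)$. Multiplication is then an isomorphism $U^+\times Z\times U^-\cong X_e$, and $L$ is dense in $Z$. As $\overline L\cap GL_r=L$, we conclude that $K\cap X_e=U^+LU^-$. This is a free $Q$-orbit.

A point of $Z\setminus L$ has the form $le_{\mu'}l'$ with $l,l'\in L$ and $0\ne\mu'\in\Sigma$. It lies in $V_e$, which forces $\mu'\in\Sigma_e$. If $\mu$ generates an extremal ray of the smallest face containing $\mu'$, then $e_{\mu'}l'\in V^\mu$. Thus
$$X_e\setminus K\ \subset\bigcup_{\mu\text{ extremal in }\Sigma_e}Q\cdot V^\mu .$$

*Step 3: comparison.* Form $T_Q=T(\mathcal O_X,\beta)$ and $\tau_Q=H^0T_Q$ for the group $Q$ in place of $G$. For $\mu\in\Sigma_e$ we have $\kappa_Q(\mu)=\kappa_L(\mu)$. By (11), Lemma 5 and Step 2, $R\Gamma_xT_Q=0$ for all $x\in X_e\setminus K$.

Apply Lemma 2 to the localization of $T_Q$ to $V_e$. It shows that, on $V_e$, the complex $T_Q$ is the direct image of its restriction to the affine variety $U^+LU^-$.

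By Lemma 1(a) for $Q$, the restriction of $\tau_Q$ to $U^+LU^-$ has rank one. It surjects onto $\mathcal L_\beta$, so it equals $\mathcal L_\beta$. Therefore the composite
$$\tau_Q\twoheadrightarrow\tau(\beta)\longrightarrow j_*\mathcal L_\beta$$
is an isomorphism on $V_e$. The first map is surjective, so both maps are isomorphisms there. ∎

### Proof of (ii)

The group $K$ has a bi-invariant volume form. So sufficiency follows from Theorem B(iii) and (9).

Suppose that $c=\beta(\lambda_i)\in\{1,\dots,\kappa_i\}$. Then $e_{\lambda_i}\notin A$. By (i), near a general point of $X_i$ we have $\mathbb D\tau(\beta)=j_!\mathcal L_{-\beta}$. This module has no nonzero map to a module supported on $X_i$. We show that $\tau(\omega_X,-\beta)$ has one.

The curves $t\mapsto g\lambda_i(t)g'$, for $g,g'\in K$, all meet $X_i$ with the same multiplicity $p$. Let $\phi$ be a nonzero matrix coefficient of a simple $K$-module. Restricting $\phi$ to a general such curve shows that $p\cdot\operatorname{ord}_{X_i}\phi$ is the least weight of $\lambda_i$ on that module. These least weights generate $\mathbb Z$, because $\lambda_i$ is primitive. So $p=1$, and a unit of degree $\chi$ has order $\chi(\lambda_i)$ along $X_i$.

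Let $h$ be a product of complex powers of units on $K$, of total degree $\beta$. Then $\mathcal L_{-\beta}\cong\omega_Kh^{-1}$, and $\eta\otimes1\mapsto\eta h^{-1}$ defines a map $\tau(\omega_X,-\beta)\to j_*\mathcal L_{-\beta}$.

Let $t$ be a local equation of $X_i$ at a general point. Since $h$ has order $c$ there, $\mathcal E=\omega_Xt^ch^{-1}$ is a connection without poles, and $j_*\mathcal L_{-\beta}=\mathcal E[t^{-1}]$. The image of our map contains $t^{-c}\mathcal E$. As $c\geq1$, the induced map to $\mathcal E[t^{-1}]/\mathcal E$ is nonzero. So (2) fails. ∎

### Proof of (iii)

Here $\lambda_1(t)=\operatorname{diag}(t,1,\dots,1)$ and $\kappa_1=r-1$. The coordinate $c=\beta(\lambda_1)$ identifies $\mathcal B$ with $\mathbb C$ and $\Lambda$ with $\mathbb Z$. Off the walls, Theorem B(ii) applies.

Let $c\in\{1,\dots,r-1\}$, and suppose that $\mathbb D\tau(\beta)\cong\tau(\tilde\beta)$. By Lemma 1, $\tilde\beta\in\mathcal B$ and $\tilde c=\tilde\beta(\lambda_1)$ is an integer.

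Suppose that $\tilde c\le r-1$. By (i), near a matrix of rank $r-1$ we would have $j_!\omega_K\cong j_*\omega_K$, which is false. So $\tilde c\ge r$. By Theorem B(i), $\tau(\tilde\beta)$ is then the $!$-extension of $\omega_K$ to $V$. Dualizing gives $\tau(\beta)\cong\omega_V[1/\det]$.

This module has a nonzero quotient supported at $0$. Indeed, send a form $\eta$ to the functional $\phi\mapsto\int_{U(r)}\phi\eta$ on $\mathbb C[V]$. The map is $\mathcal D$-linear by Stokes' theorem, and it is nonzero on the invariant volume form. By homogeneity, each functional in its image kills all homogeneous polynomials of large degree.

On the other hand, the scalar cocharacter $\lambda$ has $\beta(\lambda)=rc>0=\kappa(\lambda)$, so $0\in A$. By (i), $\tau(\beta)$ has no nonzero quotient supported at $0$. This is a contradiction. ∎
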